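\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}\newcommand{\D}{\mathbb{D}}
\newcommand{\II}{\mathrm{II}}\newcommand{\Hardy}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nsc}{N_{\mathrm{sc}}}
\DeclareMathOperator{\Rea}{Re}\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\proofstep}[2]{\par\smallskip\noindent Step~#1. \emph{#2}\ }

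\title[Minimal $Y$-surfaces and approximate matching]
{Rigidity of free boundary minimal $Y$-surfaces under approximate conformal matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 30E25, 42B20}
\keywords{Free boundary minimal surfaces, $Y$-singularities, rigidity, Hopf differential, Calder\'on commutator}

\begin{document}
\begin{abstract}
We consider free boundary minimal $Y$-surfaces with three disk faces in
the unit ball $\B^n$. Matinpour proved that such a surface is the flat
$Y$-cone when half-disk conformal parametrizations of its faces agree
exactly on the junction. In $\B^3$ we show that it is enough for the
conformal speeds along the junction to agree up to a factor of two, or
for two of the three parametrizations to agree. In every dimension, the
half-disks can be replaced by three different domains subject to an
explicit slope bound. We also prove flatness when the junction is planar
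and star-shaped and, in $\B^3$, when its geodesic torsion changes sign at
most four times; the previous bound was one. The number four is optimal
for the linear boundary problem satisfied by the three Hopf
differentials: we construct a nonzero solution of that problem with five
sign changes. Whether every such surface is flat remains open.
\end{abstract}
\maketitle

\section{Introduction}
A minimal disk in the unit ball $\B^n$ that meets the sphere orthogonally
is flat. This is due to Nitsche~\cite{Nitsche} for $n=3$ and to Fraser and
Schoen~\cite{FS} in general. Both proofs show that a holomorphic
differential with real boundary values must vanish. Choe~\cite{Choe}
extended the method to disks with corners.

Matinpour~\cite{MY} studied the analogous problem for a triple junction.
Three minimal disks share an arc $\Gamma$, along which their outward unit
conormals satisfy
\begin{equation}\label{eq:balance}
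 \tau_1+\tau_2+\tau_3=0,
\end{equation}
and the remaining edge of each disk meets the sphere orthogonally. We call
this a \emph{$Y$-surface}; Definition~\ref{def:Y} recalls the precise class.
It is \emph{flat} if it consists of three unit half-disks meeting at
$120^\circ$ along a diameter, each covered once. Question~10.2 of~\cite{MY}
asks whether every $Y$-surface is flat. The difficulty is that each face
induces its own conformal parameter on $\Gamma$.

\subsection{Conformal rigidity}
The main theorem of~\cite{MY} gives flatness when the faces have conformal
parametrizations by a half-disk that agree exactly on the diameter. The
conformal theorem for the tetrahedral cone in~\cite{MT} also requires exact
agreement. The other rigidity criteria in these papers replace it by
conditions on the second fundamental form, the area or the Morse index, or
by $C^2$ closeness to the cone. We weaken the matching itself and assume no
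bound on curvature, area or index.

Parametrize $\Gamma$ by arclength $s\in[0,\ell]$. Each face has a conformal
parametrization by the first quadrant in which the positive real axis runs
along $\Gamma$, from $s=0$ at the origin to $s=\ell$ at infinity. It is
unique up to a dilation. Let $x_j(s)\in[0,\infty)$ be the coordinate, on
face $j$, of the junction point $s$. Exact matching means that the dilations
can be chosen with $x_1=x_2=x_3$.

\begin{theorem}\label{thm:main}
Let $\Sigma\subset\overline{\B^3}$ be a $Y$-surface. Suppose that one of the
following holds for some choice of the three dilations.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
 \item $x_i'(s)\leq2\,x_j'(s)$ for all $i,j$ and all $s\in[0,\ell)$.
 \item $x_i\equiv x_j$ for one pair $i\neq j$.
\end{enumerate}
Then $\Sigma$ is flat.
\end{theorem}

Part (ii) places no condition on the third face. In the coordinates
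of~\cite{MY}, part (i) has the following consequence.

\begin{corollary}\label{cor:halfdisk}
A $Y$-surface in $\overline{\B^3}$ is flat if its faces have conformal
half-disk parametrizations whose transition maps on the diameter are
$\frac54$-bi-Lipschitz.
\end{corollary}

In arbitrary dimension we allow a different parameter domain for each face.
For a positive $C^{2,\alpha}$ function $r$ on $[-\pi/2,\pi/2]$ with
$r(\pm\pi/2)=1$, set
\[
 \Omega(r)=\{\varrho e^{i\theta}:|\theta|<\pi/2,\ 0<\varrho<r(\theta)\}.
\]

\begin{theorem}\label{thm:domains}
Let $n\geq3$, and let $\Sigma\subset\overline{\B^n}$ be a $Y$-surface.
Suppose that face $j$ has a conformal parametrization by
$\overline{\Omega(r_j)}$, of class $C^{2,\alpha}$ and of rank two
everywhere, and that these three maps restrict to the same parametrization
of the junction by $[-i,i]$. If
\[
 |r_j'|\leq r_j/\sqrt3\qquad(j=1,2,3),
\]
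then $\Sigma$ is flat.
\end{theorem}

The case $r_1=r_2=r_3\equiv1$ is \cite[Theorem~1.1]{MY}. When the $r_j$ are
not all equal, no change of coordinates reduces the hypothesis to that case,
because a conformal map fixing $[-i,i]$ pointwise is the identity.

Theorem~\ref{thm:main} rests on a Riemann--Hilbert problem with shift; see
\cite{Lit} for the classical theory. The estimate behind (i) is a form of
Calder\'on's first commutator theorem~\cite{Cal}. We obtain an explicit
constant from a subharmonic weight in the manner of Uchiyama's lemma
(see~\cite{PTW}). The dependence of the Hardy projection on a change of
variable was studied by Coifman and Meyer~\cite{CM}. The logarithmic area
argument in (ii) is familiar from the theory of distortion
inequalities~\cite{KO}. Theorem~\ref{thm:domains} uses the quartic
differential of~\cite{FS} and the junction cancellation of~\cite{MY}.

\subsection{Geometric junction criteria}
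The next two results involve no hypothesis on conformal parameters. Let $T$
be the unit tangent of $\Gamma$. In $\R^3$ the geodesic torsion $b$ of
$\Gamma$ is the same for the three faces. We write $\nsc(b)$ for its number
of sign changes. Flatness under the assumption $\nsc(b)\leq1$ is
\cite[Theorem~1.4]{MY}.

\begin{theorem}\label{thm:torsion}
A $Y$-surface in $\overline{\B^3}$ with $\nsc(b)\leq4$ is flat.
\end{theorem}

The second criterion concerns only the curve $\Gamma$. We denote the
position vector by $X$.

\begin{theorem}\label{thm:planar}
Let $n\geq3$, and let $\Sigma\subset\overline{\B^n}$ be a $Y$-surface whose
junction lies in a two-plane through the origin. If $\det(X,T)$, computed in
that plane, does not change sign along $\Gamma$, then $\Sigma$ is flat.
\end{theorem}

Its proof uses no holomorphic differential. It compares the energy of
$(1-|X|^2)/2$ with that of a potential for the torque, which is the
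conserved quantity associated with rotations (see~\cite{Kus}).

\subsection{The limit of the Hopf differential}
In $\R^3$ the three Hopf differentials solve a linear boundary problem that
depends only on $x_1,x_2,x_3$. We call it the \emph{Hopf system}
(Definition~\ref{def:Hopf}). Theorems~\ref{thm:main} and~\ref{thm:torsion}
are vanishing theorems for this system. An unconditional vanishing theorem
would be the direct extension of Nitsche's proof. It is false.

\begin{theorem}\label{thm:example}
There are junction coordinates $x_1,x_2,x_3$ for which the Hopf system has a
nonzero solution with $\nsc(b)=5$.
\end{theorem}

At the level of the Hopf system, therefore, Theorem~\ref{thm:torsion} is
optimal, and the constant in Theorem~\ref{thm:main}(i) cannot be made
arbitrarily large. We do not claim that $2$ is the best constant.

\subsection{Scope and organization}
We do not answer the unrestricted question. In particular,
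Theorem~\ref{thm:example} does not produce a nonflat surface.

Section~\ref{sec:setting} collects the facts taken from~\cite{MY}, and
Section~\ref{sec:hopf} derives the Hopf system.
Sections~\ref{sec:main} and~\ref{sec:domains} prove the conformal theorems.
Sections~\ref{sec:torsion} and~\ref{sec:torque} prove the geometric
criteria. Section~\ref{sec:example} constructs the solution in
Theorem~\ref{thm:example}.

\section{Geometric setting, regularity, and notation}\label{sec:setting}
Fix $0<\alpha<1$. The following is the class of \cite[Definition~2.1]{MY}.

\begin{definition}\label{def:Y}
Let $S_1,S_2,S_3$ be compact $C^{2,\alpha}$ disks with corners. The boundary
of $S_j$ consists of two regular arcs $\gamma_j$ and $\sigma_j$ with common
endpoints, and the $\gamma_j$ are identified with one another by
$C^{2,\alpha}$ diffeomorphisms. A \emph{$Y$-surface} is a triple of minimal
immersions $X_j:S_j\to\overline{\B^n}$ with these properties.
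\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
 \item Each $X_j$ is $C^{2,\alpha}$ and has rank two on all of $S_j$,
 corners included.
 \item The maps agree on the identified arcs, which form the junction
 $\Gamma$, and \eqref{eq:balance} holds there.
 \item The preimage of the unit sphere under $X_j$ is $\sigma_j$, and the
 outward unit conormal along $\sigma_j$ is $\eta_j=X_j$.
\end{enumerate}
\end{definition}

Self-intersections are allowed, and integrals are taken on the abstract
faces. For a continuous function $f$ on an interval, $\nsc(f)$ is the
supremum of the integers $k$ such that $f$ takes nonzero values of
alternating sign at $k+1$ increasing points, with $\nsc(0)=0$.

Let $D_+=\{|z|<1,\ \Rea z>0\}$, and let $\II_j$ be the second fundamental
form of face $j$. We use the following results of~\cite{MY}.

\begin{proposition}[Matinpour]\label{prop:facts}
Let $\Sigma$ be a $Y$-surface.
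\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.4em]
 \item Each face has a conformal parametrization by $\overline{D_+}$ that is
 $C^{2,\alpha}$, has rank two everywhere, and maps $[-i,i]$ onto the
 junction. The same holds for any planar Jordan domain bounded by two
 regular $C^{2,\alpha}$ arcs meeting at interior right angles, with one arc
 in the role of the junction.
 \item If $Z$ is the unit tangent of $\sigma_j$, then $\II_j(Z,\eta_j)=0$.
 If $\II_j$ vanishes along $\sigma_j$, then face $j$ is planar.
 \item If all three faces are planar, then $\Sigma$ is flat.
 \item Let $n=3$, and let $N_j$ be the unit normal of face $j$ that equals
 $T\times\tau_j$ on $\Gamma$. Then $b=\ip{\II_j(T,\tau_j)}{N_j}$ does not
 depend on $j$, and the functions $a_j=\ip{\II_j(T,T)}{N_j}$ satisfy
 $a_1+a_2+a_3=0$.
\end{enumerate}
\end{proposition}

Part (a) is Lemma~2.5 and Proposition~A.3 there, (b) is contained in
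Lemmas~2.5 and~3.2, (c) is Lemma~2.7, and (d) is proved in Section~6.

For Theorem~\ref{thm:main}(ii) we also need a theorem of Kinderlehrer,
Nirenberg and Spruck~\cite{KNS}; see also~\cite{Kru}. Three minimal surfaces
in $\R^3$ that are $C^{1,\alpha}$ up to a common boundary curve, and meet
there at $120^\circ$, are real analytic up to that curve. Thus $a_j$ and $b$
are smooth on $(0,\ell)$.

Orient the half-disk charts so that the junction point $s$ has coordinate
$ih_j(s)$, where $h_j:[0,\ell]\to[-1,1]$ is an increasing $C^{2,\alpha}$
diffeomorphism. The map $v=(1+i\bar z)/(1-i\bar z)$ takes $D_+$ onto the
first quadrant, and gives
\begin{equation}\label{eq:xj}
 x_j=\frac{1+h_j}{1-h_j}.
\end{equation}
Every quadrant chart arises in this way, since dilations of the quadrant
correspond to M\"obius symmetries of $D_+$.

\section{Holomorphic boundary identities}\label{sec:hopf}
Let $\C_+$ be the upper half-plane, with coordinate $v=x+iy$.

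\begin{definition}\label{def:Hopf}
Let $h_j:[0,\ell]\to[-1,1]$ be increasing $C^{2,\alpha}$ diffeomorphisms,
and define $x_j$ by \eqref{eq:xj}. A solution of the \emph{Hopf system} is
a triple of holomorphic functions $q_j$ on $\C_+$ such that
$q_j(-\bar v)=\overline{q_j(v)}$, the function $(1+v^2)^2q_j$ is continuous
on $\overline{\C_+}\cup\{\infty\}$, and
\begin{equation}\label{eq:Hopf}
 x_j'(s)^2\,q_j(x_j(s))=a_j(s)+ib(s),\qquad a_1+a_2+a_3=0,
\end{equation}
for real functions $a_1,a_2,a_3,b$.
\end{definition}

\begin{lemma}\label{lem:Hopf}
Let $\Sigma\subset\overline{\B^3}$ be a $Y$-surface with quadrant charts
$u_j$. The functions $q_j=2\ip{(u_j)_{vv}}{N_j}$ extend to a solution of the
Hopf system, with $a_j$ and $b$ as in Proposition~\ref{prop:facts}(d). If
this solution is zero, then $\Sigma$ is flat.
\end{lemma}
\begin{proof}
The function $q_j$ is a multiple of the Hopf coefficient of a minimal
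surface, so it is holomorphic in the quadrant. Since $u_j$ is harmonic,
\[
 q_j=\ip{(u_j)_{xx}}{N_j}-i\ip{(u_j)_{xy}}{N_j}.
\]
On the positive real axis, $(u_j)_x=T/x_j'$ and $(u_j)_y=-\tau_j/x_j'$. This
gives \eqref{eq:Hopf}. On the imaginary axis $q_j$ is real by
Proposition~\ref{prop:facts}(b), so it extends to $\C_+$ by Schwarz
reflection. The coordinate $1/v$ is regular at the second corner, and the
corresponding coefficient is $v^4q_j$. This gives continuity at infinity.
If all $q_j$ vanish, then $\II_j=0$ for all $j$, and
Proposition~\ref{prop:facts}(c) applies.
\end{proof}

We also use the Hopf system on the unit disk $\D$. Put
\[
 w=\frac{i-v}{i+v},\qquad F_j(w)=(1+v^2)^2q_j(v),\qquad
 \theta_j=2\arctan x_j.
\]
Then $F_j$ is holomorphic on $\D$, is continuous on $\overline\D$, and
vanishes to order at least two at $w=0$. Since
$\theta_j'=2h_j'/(1+h_j^2)$, the map $\theta_j$ is a $C^2$ diffeomorphism of
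$[0,\ell]$ onto $[0,\pi]$. The boundary values are
\begin{equation}\label{eq:disk}
 F_j\bigl(e^{\pm i\theta_j(s)}\bigr)=\omega_j(s)\bigl(a_j(s)\pm ib(s)\bigr),
 \qquad \omega_j=4/(\theta_j')^2>0.
\end{equation}
In particular, $a_j$ and $b$ are continuous on $[0,\ell]$, and
$b(0)=b(\ell)=0$.

\section{Proof of conformal rigidity in dimension three}\label{sec:main}
In this section $\|\cdot\|$ is the norm of $L^2(\R;\C)$. Let $\Hardy$ be the
Hardy space of $\C_+$, viewed as the subspace of functions with Fourier
transform supported in $[0,\infty)$. Let $P_+$ be the orthogonal projection
onto $\Hardy$, and let $P_-=I-P_+$.

\subsection{A commutator estimate}
\begin{lemma}\label{lem:commutator}
Let $V:\R\to\R$ satisfy $V'\in C_c^\infty(\R)$. For
$f,g\in\Hardy\cap W^{1,2}(\R)$,
\[
 \Bigl|\int_\R V\,(f'g-fg')\,dx\Bigr|
 \leq(\cosh1)\,\|V'\|_\infty\|f\|\,\|g\|.
\]
\end{lemma}
\begin{proof}
\proofstep{1}{Pass to the half-plane.}
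As $V$ is bounded, we may assume by density that
$\hat f,\hat g\in C_c^\infty(0,\infty)$. We may also assume
$\|V'\|_\infty\leq1$ and $\|f\|=\|g\|=1$, and prove the bound $\cosh 1$. The
function $f'g-fg'$ has a primitive $p$ with
$\hat p\in C_c^\infty(0,\infty)$. The holomorphic extensions of $f,g,p$ and
their derivatives are $O((1+|x|)^{-2}e^{-cy})$ for some $c>0$.

Let $\chi$ be the Poisson extension of $V'$. Then $|\chi|\leq1$, and the
derivatives of $\chi$ are bounded. Put $F=(f,g)\in\C^2$. The decay above
justifies Green's identity
\begin{equation}\label{eq:green}
 \int_\R\Phi\,dx=\iint_{\C_+}y\,\Delta\Phi\,dx\,dy
\end{equation}
for $\Phi=\chi p$ and for $\Phi=|F|^2\cosh\chi$. Since
$\Delta(\chi p)=2(\chi_x+i\chi_y)p'$,
\begin{equation}\label{eq:first}
 \Bigl|\int_\R Vp'\,dx\Bigr|=\Bigl|\int_\R\chi p\,dx\Bigr|
 \leq2\iint_{\C_+}y\,|\nabla\chi|\,|p'|\,dx\,dy.
\end{equation}

\proofstep{2}{Bound the integrand by a Laplacian.}
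We claim that
\begin{equation}\label{eq:bellman}
 \Delta\bigl(|F|^2\cosh\chi\bigr)\geq4|\nabla\chi|\,|p'|.
\end{equation}
Where $F=0$, the right side is zero and the left side is
$4|F'|^2\cosh\chi$. Elsewhere, use the Hermitian product to set
\[
 A=|\nabla\chi|\,|F|,\qquad B=2|\ip{F'}{F}|/|F|,\qquad C=2|p'|/|F|.
\]
Lagrange's identity gives $\Delta|F|^2=4|F'|^2=B^2+C^2$, and we have
$|\nabla|F|^2|=B|F|$. Minimizing in $B$, we find
\[
 \begin{split}
 \Delta\bigl(|F|^2\cosh\chi\bigr)
 &\geq(A^2+B^2+C^2)\cosh\chi-2AB|\sinh\chi|\\
 &\geq\frac{A^2}{\cosh\chi}+C^2\cosh\chi\geq2AC.
 \end{split}
\]
This is \eqref{eq:bellman}. By \eqref{eq:green}, the right side of
\eqref{eq:first} is at most
$\frac12\int_\R|F|^2\cosh\chi\,dx\leq\cosh1$.
\end{proof}

\subsection{Quadratic differentials under a change of parameter}
\begin{proposition}\label{prop:angle}
Let $\phi$ be a $C^1$ diffeomorphism of $\R$ with $\phi(0)=0$ and
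$2^{-1/2}\leq\phi'\leq2^{1/2}$. If $q\in\Hardy$ is nonzero, then
$\tilde q=(\phi')^2\,(q\circ\phi)$ satisfies
\[
 \|P_-\tilde q\|<\|P_+\tilde q\|.
\]
\end{proposition}
\begin{proof}
For nonzero $f\in L^2$, put $\Theta(f)=\arcsin(\|P_-f\|/\|f\|)$. This is the
angle between $f$ and $\Hardy$ in the real Hilbert space underlying $L^2$.
Hence $|\Theta(f)-\Theta(g)|$ is at most the angle between $f$ and $g$. We
must show that $\Theta(\tilde q)<\pi/4$. Write
\[
 \tilde q=(\phi')^{3/2}\,U_\phi q,\qquad
 U_\phi f=(\phi')^{1/2}(f\circ\phi).
\]
The operator $U_\phi$ is unitary. Set $\mu=\frac12\log2$, so that
$|\log\phi'|\leq\mu$.

\proofstep{1}{Estimate the unitary factor.}
We show that every nonzero $f\in L^2$ satisfies
\begin{equation}\label{eq:unitary}
 |\Theta(U_\phi^{-1}f)-\Theta(f)|\leq\tfrac12\mu\cosh1.
\end{equation}
By density we may take $f\in C_c^\infty$. Approximating $\log\phi'$ locally
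uniformly by functions with the same bound, we may also take
$\log\phi'\in C_c^\infty$. For $0\leq t\leq1$ define
\[
 \phi_t(x)=\int_0^x\phi'(\xi)^t\,d\xi,\qquad g_t=U_{\phi_t}^{-1}f,\qquad
 V_t=(\partial_t\phi_t)\circ\phi_t^{-1}.
\]
Then $V_t'=(\log\phi')\circ\phi_t^{-1}$ belongs to $C_c^\infty$ and is
bounded by $\mu$. Differentiating $U_{\phi_t}g_t=f$ gives
\[
 \partial_tg_t=-\bigl(V_t\partial_x+\tfrac12V_t'\bigr)g_t.
\]
The operator in parentheses is skew-symmetric. With $g_\pm=P_\pm g_t$, it
follows that
\[
 \frac{d}{dt}\|g_-\|^2
 =-\Rea\int_\R(2V_tg_+'+V_t'g_+)\,\bar g_-\,dx
 =-\Rea\int_\R V_t\,(g_+'\bar g_--g_+\bar g_-')\,dx.
\]
Both $g_+$ and $\bar g_-$ lie in $\Hardy\cap W^{1,2}$. By
Lemma~\ref{lem:commutator} and $\|g_t\|=\|f\|$,
\[
 \Bigl|\frac{d}{dt}\sin^2\Theta(g_t)\Bigr|
 \leq\mu\,(\cosh1)\sin\Theta(g_t)\cos\Theta(g_t).
\]
Since $g_t$ is nonzero and compactly supported, its Fourier transform cannot
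vanish on a half-line. Thus $0<\Theta(g_t)<\pi/2$, and
$|\frac{d}{dt}\Theta(g_t)|\leq\frac12\mu\cosh1$. This proves
\eqref{eq:unitary}. Taking $f=U_\phi q$ and using $\Theta(q)=0$, we get
\[
 \Theta(U_\phi q)\leq\tfrac14(\log2)\cosh1<0.27.
\]

\proofstep{2}{Estimate the multiplier.}
Let $f=U_\phi q$, $m=(\phi')^{3/2}$ and $M=2^{3/4}$. From
$(M-m)(m-M^{-1})\geq0$ we obtain Kantorovich's inequality
\[
 2\|mf\|\,\|f\|\leq\int_\R(m^2+1)|f|^2\,dx
 \leq(M+M^{-1})\int_\R m|f|^2\,dx.
\]
The cosine of the angle between $f$ and $mf$ is therefore at least
$2/(M+M^{-1})>0.878>\cos\frac12$. Hence
$\Theta(\tilde q)<0.27+0.5<\pi/4$.
\end{proof}

\subsection{Approximate matching}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
\proofstep{1}{Choose a common parameter.}
Define $x_0$ by
\[
 x_0(0)=0,\qquad x_0'=\Bigl(\max_jx_j'\cdot\min_jx_j'\Bigr)^{1/2}.
\]
By hypothesis, $2^{-1/2}\leq x_j'/x_0'\leq2^{1/2}$. Thus $x_0$ is a $C^1$
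diffeomorphism of $[0,\ell)$ onto $[0,\infty)$, and the odd extension
$\phi_j$ of $x_j\circ x_0^{-1}$ satisfies the assumptions of
Proposition~\ref{prop:angle}.

The functions $q_j$ of Lemma~\ref{lem:Hopf} are $O((1+|v|)^{-4})$, so they
belong to $\Hardy$. Put $\tilde q_j=(\phi_j')^2(q_j\circ\phi_j)$. By
\eqref{eq:Hopf} and the reflection symmetry,
\[
 \tilde q_j(\pm x_0(s))=\frac{a_j(s)\pm ib(s)}{x_0'(s)^2}.
\]

\proofstep{2}{Compare positive and negative frequencies.}
The $\tilde q_j$ have a common imaginary part, and their real parts sum to
zero. Equivalently,
\[
 \overline{\tilde q_j}=\tilde q_j-\frac23\sum_k\tilde q_k.
\]
The constant matrix $(\delta_{jk}-\frac23)$ is orthogonal. Since
$\|P_+f\|=\|P_-\bar f\|$ for all $f$, we conclude that
\[
 \sum_j\|P_+\tilde q_j\|^2=\sum_j\|P_-\overline{\tilde q_j}\|^2
 =\sum_j\|P_-\tilde q_j\|^2.
\]
This contradicts Proposition~\ref{prop:angle} unless every $q_j$ is zero.
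Lemma~\ref{lem:Hopf} shows that $\Sigma$ is flat.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:halfdisk}]
Replacing $z$ by $\bar z$ in a chart does not affect the hypothesis, so we
may assume that the $h_j$ increase. Then $h_i'\leq\frac54h_j'$ for all
$i,j$. Integration over $[s,\ell]$ gives $1-h_j\leq\frac54(1-h_i)$. Since
$x_j'=2h_j'/(1-h_j)^2$, we have $x_i'/x_j'\leq(5/4)^3<2$.
\end{proof}

\subsection{Two matching faces}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
\proofstep{1}{Reduce to two differentials.}
Suppose $x_1=x_2$. Then $F_1-F_2$ is real on $\partial\D$ and vanishes at
the origin, so it is zero. Hence $a_1=a_2$ and $a_3=-2a_1$. If $F_1\equiv0$,
then all three differentials vanish and $\Sigma$ is flat. Assume that
$F_1\not\equiv0$.

Define $m$ on $\partial\D$ by
$m(e^{\pm i\theta_3(s)})=\omega_3(s)/\omega_1(s)$. It is positive and
Lipschitz. Extend it to a positive Lipschitz function on $\overline\D$ that
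is smooth in $\D$, and put $G=F_3/m$. By \eqref{eq:disk},
\begin{equation}\label{eq:reverse}
 G\bigl(e^{\pm i\theta_3(s)}\bigr)
 =\Lambda F_1\bigl(e^{\pm i\theta_1(s)}\bigr),
 \qquad\Lambda(x+iy)=-2x+iy.
\end{equation}

\proofstep{2}{Find values of negative degree.}
By the regularity theorem recalled in Section~\ref{sec:setting}, $F_1$ is
$C^1$ on $\partial\D\setminus\{\pm1\}$. Thus $F_1(\partial\D)$ has measure
zero. The open set $F_1(\D)$ contains $0$, and $F_1|_{\partial\D}$ has
positive winding number about each point of
$F_1(\D)\setminus F_1(\partial\D)$. The linear map $\Lambda$ reverses
orientation. By \eqref{eq:reverse}, $G|_{\partial\D}$ has negative winding
number about almost every point of a neighborhood $\mathcal U$ of $0$.

Let $J=|G_w|^2-|G_{\bar w}|^2$ be the Jacobian of $G$, and let
$E=\{w\in\D:J<0\}$. By Sard's theorem and the degree formula, $G(E)$
contains almost every point of $\mathcal U$.

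\proofstep{3}{Apply the area formula.}
We have $G_{\bar w}=-Gm_{\bar w}/m$. On $E$ this gives $G\neq0$ and
$|J|\leq|G_{\bar w}|^2\leq C|G|^2$ for a constant $C$. Therefore
\[
 \infty=\int_{\mathcal U}\frac{dA(\zeta)}{|\zeta|^2}
 \leq\int_E\frac{|J|}{|G|^2}\,dA\leq C\pi,
\]
a contradiction.
\end{proof}

\section{Conformal rigidity in every dimension}\label{sec:domains}
\begin{proof}[Proof of Theorem~\ref{thm:domains}]
Let $u_j$ be the given parametrizations, with $z=x+iy$. Using the
complex-bilinear product on $\C^n$, put
$\varphi_j=\ip{(u_j)_{zz}}{(u_j)_{zz}}$. This function is holomorphic and is
continuous up to the boundary. By conformality, the tangential part of
$(u_j)_{zz}$ is a multiple of the null vector $(u_j)_z$. Hence $\varphi_j$
is also the square of $(u_j)_{zz}^\perp$.

\proofstep{1}{Compute the boundary values.}
Let $c(y)$ be the common value of the $u_j$ at $iy$. On the diameter,
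$(u_j)_x=-|c'|\tau_j$. Thus $\sum_j(u_j)_x=0$ there, and differentiation in
$y$ gives $\sum_j(u_j)_{xy}=0$. Harmonicity gives
$(u_j)_{zz}=-\frac12(c''+i(u_j)_{xy})$. It follows that
\begin{equation}\label{eq:diameter}
 \sum_j\Ima\varphi_j(iy)=\frac12\Bigl\langle c'',\sum_j(u_j)_{xy}\Bigr\rangle=0.
\end{equation}

Let $C_j$ be the curve $z=r_j(\theta)e^{i\theta}$, and let $t\in\C$ be its
unit tangent. Put $\lambda_j=|(u_j)_x|$. By minimality and
Proposition~\ref{prop:facts}(b),
$t^2(u_j)_{zz}^\perp=\frac12\lambda_j^2\,\II_j(Z,Z)$ on $C_j$. Hence
\begin{equation}\label{eq:outer}
 t^4\varphi_j=\tfrac14\lambda_j^4\,|\II_j(Z,Z)|^2\geq0\qquad\text{on }C_j.
\end{equation}

\proofstep{2}{Integrate around the three domains.}
Define $\delta_j=\arctan(r_j'/r_j)$, so that $|\delta_j|\leq\pi/6$. Then
$t=ie^{i(\theta-\delta_j)}$ and $(z/t)^3=ir_j^3e^{3i\delta_j}$. Apply
Cauchy's theorem to $z^3\varphi_j\,dz$ on $\Omega(r_j)$, take imaginary
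parts, and sum over $j$. On the diameter $z^3\,dz=y^3\,dy$ is real, so
these contributions cancel by \eqref{eq:diameter}. What remains is
\[
 \sum_j\int_{C_j}r_j^3\cos(3\delta_j)\,t^4\varphi_j\,|dz|=0.
\]
Each integrand is nonnegative and must vanish. By Rolle's theorem, $r_j'$
has a zero, so $\cos3\delta_j>0$ on a subarc of $C_j$. Then $\varphi_j$
vanishes on that subarc, and hence identically. By \eqref{eq:outer},
$\II_j(Z,Z)=0$ along $\sigma_j$. Minimality and
Proposition~\ref{prop:facts}(b) make each face planar, and
Proposition~\ref{prop:facts}(c) finishes the proof.
\end{proof}

\section{The three-dimensional torsion criterion}\label{sec:torsion}
Theorem~\ref{thm:torsion} follows from Lemma~\ref{lem:Hopf} and the next
statement.

\begin{proposition}\label{prop:five}
Every nonzero solution of the Hopf system has $\nsc(b)\geq5$.
\end{proposition}
\begin{proof}
If $b\equiv0$, then each $F_j$ is real on $\partial\D$ and vanishes at the
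origin, so the solution is zero. Thus $b\not\equiv0$, and no $F_j$ is
identically zero. We may assume that $k=\nsc(b)$ is finite.

\proofstep{1}{Mark the sign changes.}
Choose zeros $0=s_0<s_1<\dots<s_{k+1}=\ell$ of $b$ such that $b$ is
alternately nonnegative and nonpositive on the intervals between them. For
each $j$, the points $e^{\pm i\theta_j(s_l)}$ are $2k+2$ distinct points of
$\partial\D$. List them counterclockwise from $1$ as
$w_{j,1},\dots,w_{j,2k+2}$. By \eqref{eq:disk}, $\Ima F_j$ is alternately
nonnegative and nonpositive on the complementary arcs, in a pattern
independent of $j$. For fixed $l$, the three real numbers $F_j(w_{j,l})$ are
positive multiples of three numbers with sum zero. Either they all vanish,
or both signs occur among them.

\proofstep{2}{Remove the boundary zeros.}
Let $(d_1,d_2,d_3)=(d,d,-d)$, with $d>0$ small. Then, for each $l$, the
numbers $F_j(w_{j,l})+d_j$ are nonzero and not all of one sign. By
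Rouch\'e's theorem, $F_j+d_j$ has at least two zeros near the origin,
counted with multiplicity.

The function $\prod_l\sin\frac12(\theta-\arg w_{j,l})$ has an even number of
factors, so it is a real trigonometric polynomial. Therefore there is a
polynomial $p_j(w)$ whose imaginary part vanishes on $\partial\D$ exactly at
the $w_{j,l}$ and follows the sign pattern of $\Ima F_j$. For small
$\varepsilon>0$, the functions
\[
 G_j=F_j+d_j+\varepsilon p_j
\]
retain the two properties of $F_j+d_j$ just noted. The curve
$G_j|_{\partial\D}$ meets the real axis only at the marked points. It
crosses the axis there, at nonzero values.

\proofstep{3}{Add the winding numbers.}
Put $e_l=1$ if the $l$th crossing is upward and $e_l=-1$ otherwise. This
sign does not depend on $j$. Counting crossings of the positive and the
negative half-axis, we see that the winding number of $G_j$ about $0$ is
$\frac12\sum_le_l\sgn G_j(w_{j,l})$. It is at least $2$ by the argument
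principle. Since $\sum_j\sgn G_j(w_{j,l})=\pm1$ for each $l$,
\[
 6\leq\frac12\sum_{l=1}^{2k+2}e_l\sum_{j=1}^3\sgn G_j(w_{j,l})\leq k+1.
 \qedhere
\]
\end{proof}

\section{The torque potential and planar junctions}\label{sec:torque}
Here $n\geq3$ is arbitrary, and all derivatives and integrals use the
induced metrics. Let $(e_1,e_2)$ denote an orthonormal tangent frame on face
$j$, oriented like $(T,-\tau_j)$. Give $\Lambda^2\R^n$ its standard inner
product. Set $\rho=(1-|X|^2)/2$. Then $\Delta\rho=-2$ on each face, $\rho=0$
on $\sigma_j$, and $\partial_{\tau_j}\rho=-\ip{X}{\tau_j}$ on $\Gamma$.

\begin{lemma}\label{lem:torque}
There are $C^2$ maps $Y_j:S_j\to\Lambda^2\R^n$, vanishing on $\sigma_j$, such
that
\[
 \Delta Y_j=-2\,e_1\wedge e_2,\qquad
 |\nabla Y_j|^2=|\nabla\rho|^2+2|X^\perp|^2.
\]
On $\Gamma$ they satisfy $\partial_{\tau_j}Y_j=T\wedge X$ and
$Y_1+Y_2+Y_3=0$.
\end{lemma}
\begin{proof}
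In oriented conformal coordinates, the form
$-X\wedge X_y\,dx+X\wedge X_x\,dy$ is closed because $X$ is harmonic. Let
$Y_j$ be a primitive on the disk $S_j$. Then
\[
 \partial_{e_1}Y_j=-X\wedge e_2,\qquad\partial_{e_2}Y_j=X\wedge e_1.
\]
The derivative along $\sigma_j$ is $\pm X\wedge\eta_j=0$, so we can
normalize $Y_j$ to vanish there. Direct differentiation gives the formula
for $\Delta Y_j$. Moreover, $|\nabla Y_j|^2=2|X|^2-|X^\top|^2$ and
$|\nabla\rho|=|X^\top|$, which gives the second formula. On $\Gamma$ we have
$\partial_{\tau_j}Y_j=T\wedge X$ and $\partial_TY_j=X\wedge\tau_j$. By
\eqref{eq:balance}, $\sum_jY_j$ is constant along $\Gamma$. It is zero at
the endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $\mathcal W_j$ be the space of $W^{1,2}$ functions on $S_j$, scalar or
$\Lambda^2\R^n$-valued, that vanish on $\sigma_j$. It is a Hilbert space for
the Dirichlet product $(\cdot,\cdot)_j$, with norm $\|\cdot\|_j$. If
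$\Psi\in\mathcal W_j$, then $|\Psi|\in\mathcal W_j$ and
$\bigl\||\Psi|\bigr\|_j\leq\|\Psi\|_j$.

\proofstep{1}{Separate the junction sources.}
Define $U_j,f_j\in\mathcal W_j$ by requiring
\[
 (U_j,\Psi)_j=\int_\Gamma\ip{T\wedge X}{\Psi}\,ds,\qquad
 (f_j,\psi)_j=-\int_\Gamma\ip{X}{\tau_j}\psi\,ds
\]
for all $\Psi,\psi\in\mathcal W_j$. Put $Y_j^0=Y_j-U_j$ and
$\rho_j^0=\rho-f_j$. Green's formula gives
\begin{equation}\label{eq:interior}
 (Y_j^0,\Psi)_j=2\int_{S_j}\ip{e_1\wedge e_2}{\Psi}\,dA,\qquad
 (\rho_j^0,\psi)_j=2\int_{S_j}\psi\,dA.
\end{equation}
Since $\sum_jY_j=0$ and $\sum_j\tau_j=0$ on $\Gamma$, we have
$\sum_j(U_j,Y_j)_j=0$ and $\sum_j(f_j,\rho)_j=0$. Expanding the squares and
using Lemma~\ref{lem:torque}, we obtain
\begin{equation}\label{eq:energy}
 \sum_j\Bigl(2\int_{S_j}|X^\perp|^2\,dA
 +\bigl(\|\rho_j^0\|_j^2-\|Y_j^0\|_j^2\bigr)
 +\bigl(\|U_j\|_j^2-\|f_j\|_j^2\bigr)\Bigr)=0.
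\end{equation}

\proofstep{2}{Show that each term is nonnegative.}
By \eqref{eq:interior},
\[
 \|Y_j^0\|_j^2\leq2\int_{S_j}|Y_j^0|\,dA=(\rho_j^0,|Y_j^0|)_j
 \leq\|\rho_j^0\|_j\|Y_j^0\|_j.
\]
The hypothesis on $\Gamma$ says that $T\wedge X=|T\wedge X|\,\xi$ for a
constant unit bivector $\xi$. Since $\tau_j\perp T$, we have
$|\ip{X}{\tau_j}|\leq|T\wedge X|$. Hence
\[
 \|f_j\|_j^2\leq\int_\Gamma|T\wedge X|\,|f_j|\,ds=(U_j,|f_j|\xi)_j
 \leq\|U_j\|_j\|f_j\|_j.
\]
Both differences in \eqref{eq:energy} are nonnegative, so $X^\perp\equiv0$
on every face.

\proofstep{3}{Conclude planarity.}
Differentiating $X^\perp=0$ gives $\II_j(\cdot,X)=0$. By minimality,
$\II_j=0$ wherever $X\neq0$. The zeros of an immersion are isolated, so
every face is planar. Apply Proposition~\ref{prop:facts}(c).
\end{proof}

\section{The Hopf system and the remaining rigidity question}\label{sec:example}
We prescribe the boundary values of the three differentials, and then build
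each face as a nearly rectangular planar domain carrying $\pm d\zeta^2$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\proofstep{1}{Choose the boundary values.}
We use $I=[-\pi/12,\,2\pi+\pi/12]$ as the parameter interval; a translation
turns it into $[0,\ell]$. Put
\[
 A_j(s)=\cos(s+2\pi j/3),\qquad j=1,2,3.
\]
These functions sum to zero. Each has exactly two zeros in $I$, both in
$[\pi/6,11\pi/6]$. They divide $I$ into consecutive closed intervals
$I_j^1,I_j^2,I_j^3$.

Let $B$ be a smooth function on $I$ that vanishes exactly at the endpoints
and at $\pi/3,2\pi/3,\dots,5\pi/3$, and has the sign of $-\sin3s$ on
$(0,2\pi)$. Then $\nsc(B)=5$. At a zero of $A_j$ we have $\sin3s=A_j'(s)$,
so $BA_j'<0$ there. Thus, for $\varepsilon>0$, the curve
$A_j+i\varepsilon B$ avoids the origin and crosses the imaginary axis twice,
both times counterclockwise.

Let $\kappa_j=\pm1$ be the sign of $A_j$ on the interior of $I_j^1$. Let
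$g_{j,\varepsilon}$ be the continuous square root of
$\kappa_j(A_j+i\varepsilon B)$ that is positive at the left endpoint of $I$.
It is smooth and nowhere zero, and it is negative at the right endpoint. In
the interiors of $I_j^1,I_j^2,I_j^3$, its argument lies respectively in
\begin{equation}\label{eq:sectors}
 (-\pi/4,\pi/4),\qquad(\pi/4,3\pi/4),\qquad(3\pi/4,5\pi/4).
\end{equation}
As $\varepsilon\to0$, it converges uniformly to the function $g_{j,0}$ that
equals $i^{\,l-1}|A_j|^{1/2}$ on $I_j^l$.

\proofstep{2}{Solve the closing conditions.}
We seek a positive smooth function $m_\varepsilon$ on $I$ with
\begin{equation}\label{eq:closing}
 \int_Im_\varepsilon\Rea g_{j,\varepsilon}\,ds=0\qquad(j=1,2,3).
\end{equation}
Let $\mathbf g=(\Rea g_{j,0})_j:I\to\R^3$. For $|s|\leq\pi/12$,
\[
 \mathbf g(s)=\bigl(|A_j(s)|^{1/2}\bigr)_j=-\mathbf g(s+2\pi).
\]
On this interval $|A_3|=|A_1|+|A_2|$, and $A_1/A_2$ is not constant. The
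vectors $\mathbf g(s)$ therefore lie on infinitely many rulings of a
circular cone, so they span $\R^3$. It follows that every nonzero linear
functional takes both signs on $\mathbf g(I)$. The convex cone
\[
 \Bigl\{\int_Im\,\mathbf g\,ds:\ m\in C^\infty(I),\ m>0\Bigr\}
\]
is then contained in no half-space, and so it is all of $\R^3$.

Choose $m_0>0$ with $\int_Im_0\,\mathbf g\,ds=0$. Choose also three smooth
functions whose integrals against $\mathbf g$ form a basis of $\R^3$. For
small $\varepsilon$, adding a small linear combination of them to $m_0$
solves \eqref{eq:closing}, with $m_\varepsilon\to m_0$ uniformly.

\proofstep{3}{Construct the faces.}
Define
\[
 \zeta_j(s)=\int_{-\pi/12}^sm_\varepsilon\,g_{j,\varepsilon}\,ds'.
\]
As $\varepsilon\to0$, this curve converges uniformly to the bottom, right
and top sides of a nondegenerate rectangle whose left side lies on the
imaginary axis.

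By \eqref{eq:sectors}, $\Rea(e^{-i\pi/4}\zeta_j)$ is strictly increasing on
$I_j^1\cup I_j^2$, and $\Rea(e^{-3i\pi/4}\zeta_j)$ is strictly increasing on
$I_j^2\cup I_j^3$. For small $\varepsilon$, the images of $I_j^1$ and
$I_j^3$ are disjoint. Hence $\zeta_j$ is injective. Its real part increases
from $0$ on $I_j^1$, stays positive on $I_j^2$ by uniform convergence, and
decreases to $0$ on $I_j^3$ by \eqref{eq:closing}.

Fix such an $\varepsilon$. The curve $\zeta_j$ and a segment of the
imaginary axis bound a Jordan domain $R_j$, which lies to the left of
$\zeta_j$. Its two corners are right angles, because $\zeta_j'$ is real at
both endpoints.

\proofstep{4}{Define the differentials.}
By Proposition~\ref{prop:facts}(a), $R_j$ has a regular half-disk chart. In
the quadrant coordinate this is a holomorphic map $\psi_j$, taking the
positive real axis to $\zeta_j$ and the positive imaginary axis to the
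segment. Define $x_j$ by $\psi_j(x_j(s))=\zeta_j(s)$. It has the form
\eqref{eq:xj}, with $h_j$ a $C^{2,\alpha}$ diffeomorphism.

Put $q_j=\kappa_j(\psi_j')^2$. This function is real on the imaginary axis,
so it extends to $\C_+$ by reflection. Regularity of the chart at the two
corners gives the continuity required in Definition~\ref{def:Hopf}. Finally,
\[
 x_j'(s)^2q_j(x_j(s))=\kappa_j\zeta_j'(s)^2
 =m_\varepsilon(s)^2\bigl(A_j(s)+i\varepsilon B(s)\bigr).
\]
Thus \eqref{eq:Hopf} holds with $a_j=m_\varepsilon^2A_j$ and
$b=\varepsilon m_\varepsilon^2B$, and $\nsc(b)=5$.
\end{proof}

The construction does not impose the Gauss equation, which for an actual
surface links the coordinates $x_j$ to the curvature of the faces and of the
junction. It therefore leaves \cite[Question~10.2]{MY} open. It does show
that a positive answer must use information beyond the Hopf system, as the
identity \eqref{eq:energy} does.

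By the results above, a nonflat $Y$-surface in $\overline{\B^3}$ would
induce three pairwise different conformal parameters on its junction. For
every choice of dilations, two of their speeds would differ somewhere by a
factor greater than two. Its geodesic torsion would change sign at least
five times, and its junction could not be both planar and star-shaped about
the origin.

\end{document}
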